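\documentclass[a4paper,12pt]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}

\begin{document}

\begin{frontmatter}
\title{\textbf{Well-posedness and sharp decay for a Kirchhoff model with degenerate Balakrishnan--Taylor damping}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Kirchhoff equation $u_{tt}-[a+b\|\nabla u\|^2+\sigma|(\nabla u,\nabla u_t)|^{q-2}(\nabla u,\nabla u_t)]\Delta u=0$ in a bounded domain, with $a,b,\sigma>0$ and $q\geq2$. Its only dissipation is the Balakrishnan--Taylor term. We prove that all data in $(H^2\cap H^1_0)\times H^1_0$ with positive initial tension generate global solutions if and only if $q\geq3$. For $2\leq q<3$ global existence holds below an explicit energy $E_*$, whatever the $H^2\times H^1$-norm of the data, and $E_*$ is optimal. For $q\leq3$ we compute the limit of the energy, which is zero when the spectrum is simple. For the string with $q=2$ we obtain the exact law $tE(t)\to\frac{2a}{\sigma}\sum k^{-2}$, where the sum runs over the modes present in the data.
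\end{abstract}
\end{frontmatter}

\section{Introduction}
The subject of this paper is the Kirchhoff equation with Balakrishnan--Taylor damping
\begin{equation}\label{1-1}
u_{tt}-\Big[m(\|\nabla u\|^2)+\sigma|(\nabla u,\nabla u_t)|^{q-2}(\nabla u,\nabla u_t)\Big]\Delta u=0\quad\mathrm{in}\quad\Omega\times\mathbb{R}^+ .
\end{equation}
Here $\Omega\subset\mathbb{R}^n$ is a bounded smooth domain, $\sigma>0$, $q\geq2$, and $\|\cdot\|$, $(\cdot,\cdot)$ are the norm and the inner product of $L^2(\Omega)$. The function $m$ is positive, the classical choice being $m(s)=a+bs$. We prescribe the initial state and keep the boundary fixed:
\begin{equation}\label{1-2}
u(0)=u_0,\quad u_t(0)=u_1,\qquad u|_{\partial\Omega}=0 .
\end{equation}
The bracket in \eqref{1-1} is the tension of the string or membrane, and we denote it by $c(t)$. For $q=2$ it is the tension given by the Kelvin--Voigt law in Kirchhoff's approximation.

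The damping term with $q=2$ appears in Ball's extensible beam \cite{Ball}. Balakrishnan and Taylor \cite{BT} proposed it, with general exponents, for flight structures; see also \cite{BassZes}. Beam equations of the form
\begin{equation}\label{1-3}
u_{tt}+\Delta^2u-c(t)\Delta u+(\text{further damping})=h
\end{equation}
are semilinear, and their long-time dynamics was studied in \cite{You,GJN}. With $q=2$ the same term is the axial feedback of Ball and Slemrod \cite{BS}, who proved weak stabilization of a hinged beam. M\"uller \cite{Muller} obtained strong convergence for such bilinear problems and showed that the decay can be arbitrarily slow.

Without the bending term the problem is quasilinear. For $\sigma=0$, local solutions exist in Sobolev spaces \cite{AP}. Global solutions are classical for analytic data \cite{Bernstein} and for one special nonlinearity \cite{Pohozaev}. A frictional damping gives global solutions for small data \cite{Yamada}. The large-data results of \cite{Chueshov,GG} rely on a damping $(-\Delta)^\theta u_t$, which regularizes every mode. The many papers on second order equations with the Balakrishnan--Taylor term, for instance \cite{Clark,ZT,MuMa,Ha}, add a memory term or another damping, and obtain the decay from that additional mechanism.

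As far as we know, it has been open whether the Balakrishnan--Taylor term by itself yields global solutions of \eqref{1-1}, and whether it makes them decay. There are two obstacles. First, the damping is very degenerate: it detects only the number $(\nabla u,\nabla u_t)$, and it disappears from the linearization at zero. Second, it has no sign as a part of the tension, so it may destroy the hyperbolicity of the equation.

Our approach has a parallel in the work of Yan and Zhong \cite{YZ} on the beam model of \cite{JNV} with the energy damping $-(\|\Delta u\|^2+\|u_t\|^2)^q\Delta u_t$; see \cite{LLN,VN} for recent results on wave equations with energy damping. They observed that a degenerate nonlocal damping still gives an estimate above the energy level. They used this estimate to keep the nonlocal coefficient away from zero on bounded time intervals, which reduces uniqueness to a non-degenerate problem. For \eqref{1-1} the coefficient at risk is the tension. Its lower bound and the higher order estimate depend on each other, and we get both from a single functional, see Lemma \ref{key}.

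For $m(s)=a+bs$ with $a,b>0$, and data in $(H^2\cap H^1_0)\times H^1_0$ with $c(0)>0$, our first result reads as follows. If $q\geq3$, the solution is unique and global, with no restriction on the size of the data. If $2\leq q<3$, the same holds when the energy is less than
\begin{equation}\label{1-4}
E_*=\frac{as_*}{2}+\frac{bs_*^2}{4},\qquad s_*=\frac{(q-1)a}{(3-q)b},
\end{equation}
and it fails for some smooth data with energy arbitrarily close to $E_*$. See Theorems \ref{wp} and \ref{breakdown}, which cover general $m$. For $q=2$ the threshold is $3a^2/(4b)$.

Our second result concerns the behavior as $t\to\infty$. For $q\leq3$ the limit of the energy is determined by a conserved angular momentum, and it vanishes if the eigenvalues of $-\Delta$ are simple, see Theorem \ref{limit}. For the string with $q=2$ we find the exact decay law, including its constant, see Theorem \ref{rate}.

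Section 2 fixes the notation. Section 3 proves global well-posedness, and Section 4 shows that its hypotheses are sharp. Section 5 identifies the limit of the energy, and Section 6 treats the string.

\section{Preliminaries}
Let $A=-\Delta$ with the Dirichlet condition, and let $\{e_k\}$ be an orthonormal basis of $L^2$ with
\[Ae_k=\lambda_ke_k,\qquad 0<\lambda_1\leq\lambda_2\leq\cdots,\qquad \omega_k:=\sqrt{\lambda_k}.\]
By Weyl's law, $\omega_k$ is comparable to $k^{1/n}$. For $s\geq0$ we put
\[V_s=D(A^{s/2}),\qquad \|u\|_s=\|A^{s/2}u\|,\qquad \h_s=V_{1+s}\times V_s .\]
Thus $\h:=\h_0=H^1_0\times L^2$ is the energy space, and $\h_1=(H^2\cap H^1_0)\times H^1_0$ is compactly embedded in $\h$.

Set $g(r)=\sigma|r|^{q-2}r$ and $M(s)=\int_0^sm$. With a state $(u,u_t)\in\h_1$ we associate the numbers
\begin{gather*}
y=\|u\|_1^2,\qquad v=(Au,u_t),\qquad P=\|u_t\|_1^2,\qquad Q=\|u\|_2^2,\\
c=m(y)+g(v),\qquad W=P+cQ,\qquad E=\tfrac12\|u_t\|^2+\tfrac12M(y),
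\end{gather*}
and, when $c>0$,
\[I=\frac{W}{\sqrt c}=\frac{P}{\sqrt c}+\sqrt c\,Q .\]
The quantity $I$ is the classical adiabatic invariant of oscillators with slowly varying stiffness. The Cauchy--Schwarz inequality gives
\begin{equation}\label{2-1}
v^2\leq yP,\qquad v^2\leq 2EQ .
\end{equation}
Problem \eqref{1-1}--\eqref{1-2} takes the abstract form
\begin{equation}\label{eq}
u_{tt}+c(t)Au=0,\qquad c=m(y)+g(v),\qquad (u(0),u_t(0))=(u_0,u_1).
\end{equation}
We write $\alpha_k(t)=(u(t),e_k)$ for the Fourier coefficients, so that
\begin{equation}\label{mode}
\alpha_k''+c(t)\lambda_k\alpha_k=0 .
\end{equation}
Along a solution, $m$, $m'$ are evaluated at $y(t)$, and $g$, $g'$ at $v(t)$.

\section{Well-posedness of strong solutions}
The following assumption is in force throughout the paper.

\begin{assumption}\label{ass}
$\sigma>0$, $q\geq2$, $m\in C^2([0,\infty))$, and $m\geq m_0$ for a constant $m_0>0$.
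\end{assumption}

\begin{Def}
A strong solution on $[0,T]$ is a function $u$ with $(u,u_t)\in C([0,T];\h_1)$ which satisfies \eqref{eq} in $L^2$.

A number $E_0>0$ is called admissible if
\begin{equation}\label{H}
2s\,m'(s)<(q-1)\,m(s)\quad\text{for all } s\in[0,Y],\qquad Y:=M^{-1}(2E_0).
\end{equation}
For such $E_0$ we set $\Oo=\{(u_0,u_1)\in\h_1:\ E\leq E_0,\ c>0\}$.
\end{Def}

\begin{remark}\label{rem-aff}
For $m(s)=a+bs$ with $a>0$, $b\geq0$, the inequality in \eqref{H} reads $(3-q)bs<(q-1)a$. If $b=0$ or $q\geq3$, every $E_0$ is admissible. Otherwise $E_0$ is admissible exactly when $E_0<E_*$. In all cases $\Oo$ is unbounded in $\h_1$, since it contains every $(u_0,0)\in\h_1$ with $\|u_0\|_1^2\leq Y$.
\end{remark}

\begin{lemma}\label{ident}
For every strong solution, the functions $y,v,c,W,E$ are of class $C^1$, and
\begin{gather}
y'=2v,\qquad v'=P-cQ,\qquad c'=2m'v+g'v',\qquad W'=c'Q,\label{3-1}\\
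E'=-\sigma|v|^q .\label{3-2}
\end{gather}
Wherever $c>0$,
\begin{equation}\label{3-3}
I'=-\frac{c'v'}{2c^{3/2}}=-\frac{g'\,v'^2+2m'vv'}{2c^{3/2}} .
\end{equation}
\end{lemma}
\begin{proof}
The function $c$ is continuous, and the series $P=\sum\lambda_k\alpha_k'^2$ and $Q=\sum\lambda_k^2\alpha_k^2$ converge uniformly by Dini's theorem. Hence $y=\sum\lambda_k\alpha_k^2$ and $v=\sum\lambda_k\alpha_k\alpha_k'$ can be differentiated term by term. By \eqref{mode} this gives the first three identities in \eqref{3-1}. Next, $W=\sum W_k$, where
\begin{equation}\label{3-4}
W_k=\lambda_k(\alpha_k'^2+c\lambda_k\alpha_k^2),\qquad W_k'=c'\lambda_k^2\alpha_k^2 ,
\end{equation}
so $W'=c'Q$. Finally, $E'=-cv+mv=-g(v)v$, and $I'=c'(2cQ-W)/(2c^{3/2})$ with $2cQ-W=-v'$.
\end{proof}

The first term in \eqref{3-3} shows that the damping also dissipates at the level of $\h_1$. This dissipation degenerates at $v=0$ when $q>2$, and the second term is singular at $c=0$. The next lemma deals with both difficulties.

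\begin{lemma}\label{key}
Let $E_0$ be admissible, and let $u$ be a strong solution on $[0,T]$ with initial data in $\Oo$. Then $c>0$ on $[0,T]$, and
\begin{equation}\label{3-5}
I(t)+c(t)^{-1/2}\leq C\big(1+I(0)+t^{\gamma}\big),\qquad \gamma=\max\{0,1-3/q\},
\end{equation}
where $C$ depends only on $E_0,m,\sigma,q$. Moreover,
\begin{equation}\label{3-6}
c^{-1}+c+P+Q+|v'|+|c'|\leq B\quad\text{on }[0,T],
\end{equation}
where $B$ depends in addition on $T$ and on an upper bound for $I(0)$. If $q\leq3$, then $B$ does not depend on $T$. If $q=2$, then also $\int_0^Tv'^2dt\leq B$.
\end{lemma}
\begin{proof}
By \eqref{3-2},
\begin{equation}\label{3-7}
0\leq y\leq Y,\qquad \int_0^T|v|^qdt\leq E_0/\sigma .
\end{equation}
We work on the largest interval starting at $0$ on which $c>0$. Once \eqref{3-5} is proved there, $c$ cannot reach zero, so this interval is $[0,T]$.

\textbf{The functional.} Define $v_0>0$ by $g(2v_0)=m_0/2$. Choose $\zeta\in C^1(\mathbb{R};[0,1])$ equal to $1$ on $[-v_0,v_0]$ and to $0$ outside $(-2v_0,2v_0)$, and put $\theta=1-\zeta$. Let
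\[K(y,v)=\int_0^v\frac{\zeta(r)\,m'(y)\,r}{(m(y)+g(r))^{3/2}}\,dr,\qquad h(y,v)=\frac{2\theta(v)\,m'(y)\,v}{g'(v)},\]
\[\Phi=I+K(y,v)+\frac{h(y,v)}{\sqrt c}.\]
On the support of $\zeta$ we have $m(y)+g(r)\geq m_0/2$. Hence, for $y\in[0,Y]$,
\begin{equation}\label{3-8}
|K|\leq C,\qquad |K_y|\leq C\min\{v^2,1\}.
\end{equation}
The function $h$ and its first derivatives vanish for $|v|\leq v_0$. For $|v|>v_0$ we have
\begin{equation}\label{3-9}
g'\geq g'(v_0)>0,\qquad |h|+|h_y|\leq C|v|,\qquad |h_v|\leq C .
\end{equation}

\textbf{Coercivity.} If $c<m_0/2$, then $|v|>2v_0$, and \eqref{2-1} gives $P\geq4v_0^2/Y$. Since $I\geq P/\sqrt c$, it follows that in all cases
\begin{equation}\label{3-10}
c^{-1/2}\leq C(1+I).
\end{equation}
By \eqref{H} there are $\delta\in(0,\frac12]$ and $c_1\in(0,m_0/2)$ such that
\[2s\,m'(s)\leq(1-\delta)(q-1)(m(s)-c_1)\quad\text{on }[0,Y].\]
Suppose that $c\leq c_1$. Then $v<0$ and $|v|g'=(q-1)(m-c)$. If $m'\leq0$, then $h\geq0$. If $m'>0$, then \eqref{2-1} yields
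\[-h=\frac{2\theta m'v^2}{(q-1)(m-c)}\leq\frac{2ym'}{(q-1)(m-c_1)}\,P\leq(1-\delta)P .\]
In both cases $I+h/\sqrt c\geq\delta I$.

For any value of $c$, \eqref{3-9} and \eqref{2-1} give $|h|\leq\frac12P+C$. So for $c>c_1$ we have $I+h/\sqrt c\geq\frac12I-C$. Together with \eqref{3-8} and \eqref{3-10}, this shows that for a suitable constant $C_1$ the function $\Psi=\Phi+C_1$ satisfies
\begin{equation}\label{3-11}
\delta(1+I)\leq\Psi\leq C(1+I).
\end{equation}

\textbf{Differential inequality.} Since $K_v=\zeta m'v\,c^{-3/2}$ and $2\theta m'v=g'h$, identity \eqref{3-3} gives
\[(I+K)'=-\frac{g'v'^2+g'hv'}{2c^{3/2}}+2vK_y .\]
By \eqref{3-1},
\[\Big(\frac h{\sqrt c}\Big)'=\frac{h_vv'+2vh_y}{\sqrt c}-\frac{g'hv'+2m'vh}{2c^{3/2}} .\]
We have $m'vh\geq0$ and $g'h^2=2\theta m'vh\leq2m'vh$. Adding the two identities and completing the square, we obtain
\begin{equation}\label{3-12}
\Psi'\leq-\frac{g'(v'+h)^2}{2c^{3/2}}+\frac{h_v(v'+h)+2vh_y-hh_v}{\sqrt c}+2vK_y .
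\end{equation}
The middle term vanishes for $|v|\leq v_0$. For $|v|>v_0$, Young's inequality gives
\[\frac{|h_v||v'+h|}{\sqrt c}\leq\frac{g'(v'+h)^2}{4c^{3/2}}+\frac{h_v^2\sqrt c}{g'} .\]
In this range $\sqrt c\leq C|v|^q$ and $|vh_y|+|hh_v|\leq C|v|^q$, by \eqref{3-9} and $q\geq2$. Using \eqref{3-8}, \eqref{3-10} and \eqref{3-11}, we arrive at
\begin{equation}\label{3-13}
\Psi'+\frac{g'(v'+h)^2}{4c^{3/2}}\leq C|v|^q\,\Psi+C\min\{|v|^3,|v|\}.
\end{equation}
If $q\leq3$, then $\min\{|v|^3,|v|\}\leq|v|^q$. If $q>3$, then $\int_0^t|v|^3\leq Ct^{1-3/q}$ by \eqref{3-7} and H\"older's inequality. Gronwall's lemma and \eqref{3-7} now give
\begin{equation}\label{3-14}
\Psi(t)+\int_0^t\frac{g'(v'+h)^2}{c^{3/2}}\leq C\big(1+I(0)+t^\gamma\big).
\end{equation}
By \eqref{3-10} and \eqref{3-11}, this proves \eqref{3-5}.

\textbf{Remaining bounds.} Estimate \eqref{3-5} bounds $c^{-1}$ and $Q\leq I/\sqrt c$. Then \eqref{2-1} bounds $v$, hence also $c$ and $P\leq I\sqrt c$, and \eqref{3-1} bounds $v'$ and $c'$. If $q=2$, then $g'=\sigma$ and $|h|\leq C|v|$, so the bound on $\int v'^2$ follows from \eqref{3-14} and \eqref{3-7}.
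\end{proof}

\begin{remark}
For $\sigma=0$, $\zeta\equiv1$ and $m(s)=(a+bs)^{-2}$, the sum $I+K$ is Pohozaev's second order invariant \cite{Pohozaev}. We use a correction of this type only for small $|v|$, where the dissipation degenerates. The term $h/\sqrt c$ controls the approach to $c=0$, and its estimate is the only place where \eqref{H} is needed.
\end{remark}

\begin{thm}\label{wp}
Let $E_0$ be admissible and $(u_0,u_1)\in\Oo$.

(i) Problem \eqref{eq} has a unique strong solution on $[0,\infty)$. It stays in $\Oo$ and satisfies \eqref{3-5} and \eqref{3-6}.

(ii) If $u,\tilde u$ are two such solutions, then
\begin{equation}\label{3-15}
\|(u-\tilde u,u_t-\tilde u_t)(t)\|_{\h}\leq C\|(u_0-\tilde u_0,u_1-\tilde u_1)\|_{\h},\qquad t\in[0,T],
\end{equation}
where $C$ depends on $E_0$, $T$ and an upper bound for the two values of $I(0)$.

(iii) The solution map is continuous from $\Oo$ into $C([0,T];\h_1)$. If $(u_0,u_1)\in\h_s$ with $s>1$, then $(u,u_t)\in C([0,\infty);\h_s)$.
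\end{thm}
\begin{proof}
\textbf{Uniqueness and (ii).} Let $u,\tilde u$ be strong solutions with data in $\Oo$. Both satisfy \eqref{3-6}. Their difference $w=u-\tilde u$ solves $w_{tt}+cAw=(\tilde c-c)A\tilde u$. We have $|y-\tilde y|\leq C\|w\|_1$ and
\[|v-\tilde v|\leq|(Au,w_t)|+|(A^{1/2}w,A^{1/2}\tilde u_t)|\leq C(\|w_t\|+\|w\|_1).\]
Since $m$ and $g$ are locally Lipschitz, the same bound holds for $|c-\tilde c|$. Hence $e=\|w_t\|^2+c\|w\|_1^2$ satisfies
\[e'=c'\|w\|_1^2+2(\tilde c-c)(A\tilde u,w_t)\leq Ce,\]
where we used $c\geq1/B$. This proves \eqref{3-15} and uniqueness.

\textbf{Convergence in $\h_1$.} By \eqref{3-4} and \eqref{3-6},
\begin{equation}\label{3-16}
W_k(t)\leq e^{B^2t}\,W_k(0)\quad\text{for all }k .
\end{equation}
Consider strong solutions $u^j$ on $[0,T]$ whose data lie in $\Oo$ and converge in $\h_1$ to a point of $\Oo$. Their values $I(0)$ are bounded, so \eqref{3-6} holds with a common constant $B$. By \eqref{3-15} they form a Cauchy sequence in $C([0,T];\h)$. By \eqref{3-16} the $\h_1$-norms of their components along $\{e_k\}_{k>N}$ tend to zero as $N\to\infty$, uniformly in $j$ and $t$. So they converge in $C([0,T];\h_1)$, and the limit is a strong solution.

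\textbf{Existence and (iii).} Project $(u_0,u_1)$ onto $\mathrm{span}\{e_1,\dots,e_N\}$. The projection does not increase the energy, so the projected data belong to $\Oo$ for large $N$. On this subspace \eqref{eq} is a system of ordinary differential equations with a locally Lipschitz right-hand side. Its solution is global by \eqref{3-2}, and it is an exact strong solution of \eqref{eq}. The previous step, applied as $N\to\infty$, gives a strong solution on every $[0,T]$. That step also gives the continuity in (iii). The $\h_s$-regularity follows by multiplying \eqref{3-16} by $\lambda_k^{s-1}$ and summing.
\end{proof}

\section{Breakdown of strong solutions}
We now show that the two hypotheses of Theorem \ref{wp} cannot be removed.

\begin{remark}
The sign condition $c(0)>0$ excludes Hadamard's instability. If $c(0)<0$, any strong solution has $c\leq-\nu^2<0$ near $t=0$. Suppose that $\alpha_k(0)=e^{-\sqrt{\omega_k}}$ and $\alpha_k'(0)=0$ for large $k$. Then \eqref{mode} gives $\alpha_k(t)\geq\alpha_k(0)\cosh(\nu\omega_kt)$, which is unbounded in $k$. So these smooth data have no local strong solution.
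\end{remark}

\begin{thm}\label{breakdown}
Suppose that $2s_0m'(s_0)>(q-1)m(s_0)$ for some $s_0>0$, and let $\varepsilon>0$. Then there are data $(u_0,u_1)\in\bigcap_s\h_s$ with
\[c(0)>0,\qquad E(0)<\tfrac12M(s_0)+\varepsilon,\]
for which \eqref{eq} has no strong solution on $[0,\varepsilon]$.
\end{thm}
\begin{proof}
\textbf{The data.} Define $v_*<0$ by $g(v_*)=-m(s_0)$, and put $p_0=v_*^2/s_0$. Then
\[2m'(s_0)v_*+g'(v_*)p_0=-|v_*|\Big(2m'(s_0)-\frac{(q-1)m(s_0)}{s_0}\Big)<0 .\]
Hence there are $\delta,r>0$ such that
\begin{equation}\label{4-1}
2m'(y)v+g'(v)p\leq-\delta\quad\text{if}\quad|y-s_0|\leq r,\ \ |v-v_*|\leq r,\ \ 0\leq p\leq p_0+r .
\end{equation}
Fix $N$ with $p_0/\lambda_N<\varepsilon$. Since $\omega_k\leq Ck$, there are $\Lambda>0$ and indices $k_j>N$ with $k_{j+1}\geq k_j+2$ and $\omega_{k_j+1}-\omega_{k_j}\leq\Lambda$. For small $\eta>0$ let
\[u_0=\sqrt{\frac{s_0}{\lambda_N}}\,e_N+\sum_j\epsilon_je_{k_j},\qquad u_1=\frac{v_*+\eta}{\sqrt{s_0\lambda_N}}\,e_N+\sum_j\epsilon_je_{k_j+1},\qquad\epsilon_j=\mu\,e^{-\sqrt{\omega_{k_j}}} .\]
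These data belong to every $\h_s$. For $\mu=0$ we would have $c(0)=g(v_*+\eta)-g(v_*)>0$, so we can choose $\mu\in(0,\eta)$ with $c(0)>0$. As $\eta\to0$,
\[y(0)\to s_0,\quad v(0)\to v_*,\quad c(0)\to0,\quad W(0)\to p_0,\quad E(0)\to\tfrac12M(s_0)+\frac{p_0}{2\lambda_N}.\]
Put $T=2c(0)/\delta$. We take $\eta$ so small that $T\leq\varepsilon$, that the energy is as required, and that
\begin{equation}\label{4-2}
8\Lambda\,c(0)^{3/2}<\delta .
\end{equation}
Assume that a strong solution exists on $[0,T]$.

\textbf{The tension changes sign.} Consider an interval $[0,t]\subset[0,T]$ on which $c\geq0$ and $c'\leq0$. By \eqref{3-1} we have $W\leq W(0)$ there, and therefore $|v'|\leq W(0)$. If $\eta$ is small, then $T$ is small, and $(y,v,W)$ stays in the region of \eqref{4-1}. Consequently
\[c'\leq2m'v+g'W\leq-\delta\quad\text{on }[0,t].\]
This inequality also holds at $t=0$. By continuity it persists until $c$ vanishes, which happens at a time $t_1\leq T/2$.

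Since $c\in C^1$, there is $t_3\in(t_1,T]$ such that
\begin{equation}\label{4-3}
c'\leq-\delta/2,\qquad|c|\leq c(0)\qquad\text{on }[0,t_3].
\end{equation}
Let $t_2=(t_1+t_3)/2$ and $l=(t_3-t_1)/4$. On $[t_2-l,t_2+l]$ we have $c\leq-\nu^2$ for some $\nu>0$. The coefficients $\alpha_k$ are uniformly bounded, so the maximum principle for \eqref{mode} gives
\[|\alpha_k(t)|\leq C\,\frac{\cosh(\nu\omega_k(t-t_2))}{\cosh(\nu\omega_kl)}\quad\text{for }|t-t_2|\leq l .\]
Thus $\alpha_k$ and $\alpha_k''$ are exponentially small in $\omega_k$ for $|t-t_2|\leq l/2$. By Taylor's formula, for some $\nu_1>0$,
\begin{equation}\label{4-4}
|\alpha_k(t_2)|+|\alpha_k'(t_2)|\leq Ce^{-\nu_1\omega_k}.
\end{equation}

\textbf{Contradiction.} Write $\alpha=\alpha_{k_j}$, $\tilde\alpha=\alpha_{k_j+1}$, and let $\omega\leq\tilde\omega$ be the corresponding frequencies. Then $\alpha(0)=\tilde\alpha'(0)=\epsilon_j$ and $\alpha'(0)=\tilde\alpha(0)=0$. By \eqref{3-4} and \eqref{4-3},
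\[(\alpha'^2+c\,\omega^2\alpha^2)'\leq-\tfrac\delta2\,\omega^2\alpha^2\quad\text{on }[0,t_2],\]
and likewise for $\tilde\alpha$. We integrate and use \eqref{4-4}, noting that $\omega e^{-\nu_1\omega}=o(\epsilon_j)$ as $j\to\infty$. For large $j$ this gives
\[\int_0^{t_2}\alpha^2\leq\frac{4c(0)\epsilon_j^2}{\delta},\qquad\int_0^{t_2}\tilde\alpha^2\leq\frac{4\epsilon_j^2}{\delta\tilde\omega^2}.\]
The Wronskian $\alpha\tilde\alpha'-\alpha'\tilde\alpha$ equals $\epsilon_j^2$ at $t=0$ and is $o(\epsilon_j^2)$ at $t=t_2$. Its derivative is $(\omega^2-\tilde\omega^2)c\,\alpha\tilde\alpha$, and $\tilde\omega^2-\omega^2\leq2\Lambda\tilde\omega$. By the Cauchy--Schwarz inequality,
\[\epsilon_j^2\leq o(\epsilon_j^2)+\frac{8\Lambda c(0)^{3/2}}{\delta}\,\epsilon_j^2 .\]
This contradicts \eqref{4-2} as $j\to\infty$.
\end{proof}

Remark \ref{rem-aff} and Theorems \ref{wp} and \ref{breakdown} give the following statement for the classical nonlinearity.

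\begin{cor}
Let $m(s)=a+bs$ with $a,b>0$.

(i) All data in $\h_1$ with $c(0)>0$ generate global strong solutions if and only if $q\geq3$.

(ii) If $2\leq q<3$, all such data with $E(0)<E_*$ generate global strong solutions, and $E_*$ cannot be replaced by a larger number.
\end{cor}

\section{Long-time behavior in $\h$}
For an eigenvalue $\lambda$ of $A$, let $u^\lambda$ be the projection of $u$ onto the corresponding eigenspace. It solves $u^\lambda_{tt}+c\lambda u^\lambda=0$. Hence the angular momentum
\[J_\lambda=\big(\|u^\lambda\|^2\|u_t^\lambda\|^2-(u^\lambda,u_t^\lambda)^2\big)^{1/2}\]
is constant in time. Summing over the distinct eigenvalues, we set
\[J=\sum_\lambda\sqrt\lambda\,J_\lambda\leq\|u_0\|_1\|u_1\| .\]
If all eigenvalues are simple, then $J=0$ for all data.

\begin{thm}\label{limit}
Let $2\leq q\leq3$, and let $u$ be a solution given by Theorem \ref{wp}. Then $v(t)\to0$ and
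\[\lim_{t\to\infty}E(t)=\tfrac12\big(M(\bar y)+\bar y\,m(\bar y)\big),\]
where $\bar y\geq0$ is a solution of $\bar y\sqrt{m(\bar y)}=J$. In particular, $E(t)\to0$ if and only if $J=0$.
\end{thm}
\begin{proof}
We apply the invariance principle, as in \cite{BS}; the compactness that it requires comes from Lemma \ref{key}. By \eqref{3-6}, $v$ is Lipschitz on $[0,\infty)$. Since $v\in L^q(0,\infty)$, we get $v(t)\to0$.

The trajectory $(u,u_t)$ is bounded in $\h_1$ and Lipschitz with values in $\h$. By the Arzel\`a--Ascoli theorem, along some sequence $t_j\to\infty$ its translates converge in $C([0,T];\h)$, for every $T$, to a limit $(\bar u,\bar u_t)$. Since $y'=2v\to0$, the norm $\|\bar u(t)\|_1^2$ is a constant $\bar y$, and $\bar u_{tt}+\bar cA\bar u=0$ with $\bar c=m(\bar y)$. Therefore
\[\bar u^\lambda(t)=\xi_\lambda\cos(\sqrt{\bar c\lambda}\,t)+\eta_\lambda\sin(\sqrt{\bar c\lambda}\,t)\]
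with $\xi_\lambda,\eta_\lambda$ in the eigenspace, and
\[\bar y=\sum_\lambda\lambda\Big[\frac{\|\xi_\lambda\|^2+\|\eta_\lambda\|^2}{2}+\frac{\|\xi_\lambda\|^2-\|\eta_\lambda\|^2}{2}\cos(2\sqrt{\bar c\lambda}\,t)+(\xi_\lambda,\eta_\lambda)\sin(2\sqrt{\bar c\lambda}\,t)\Big].\]
The series converges uniformly and its frequencies are distinct. Since its sum is constant, $\|\xi_\lambda\|=\|\eta_\lambda\|$ and $(\xi_\lambda,\eta_\lambda)=0$ for every $\lambda$.

The numbers $J_\lambda$ pass to the limit, so $J_\lambda=\sqrt{\bar c\lambda}\,\|\xi_\lambda\|^2$. It follows that
\[\bar y=\sum_\lambda\lambda\|\xi_\lambda\|^2=J/\sqrt{\bar c},\qquad\|\bar u_t\|^2=\bar c\,\bar y .\]
As $E$ is nonincreasing, its limit is the energy of $\bar u$.
\end{proof}

\section{Sharp decay rate for the string}
In this section $\Omega=(0,\pi)$ and $q=2$, so that $\lambda_k=k^2$. We write $m_*=m(0)$ and
\[S=\{k\geq1:\ (\alpha_k(0),\alpha_k'(0))\neq(0,0)\},\qquad\Sigma=\sum_{k\in S}\frac1{k^2}.\]
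By \eqref{mode}, the modes outside $S$ vanish identically, and $(\alpha_k,\alpha_k')$ never vanishes for $k\in S$.

\begin{thm}\label{rate}
Let $u\not\equiv0$ be a solution given by Theorem \ref{wp}. Then
\begin{equation}\label{6-1}
\lim_{t\to\infty}\frac t2\big(\alpha_k'^2+m_*k^2\alpha_k^2\big)=\frac{2m_*}{\sigma k^2}\quad\text{for every }k\in S,
\end{equation}
and
\begin{equation}\label{6-2}
\lim_{t\to\infty}tE(t)=\frac{2m_*}{\sigma}\,\Sigma .
\end{equation}
In particular, if all modes are present, then $tE(t)\to\pi^2m_*/(3\sigma)$.
\end{thm}
\begin{proof}
Constants in this proof may depend on the solution. By Theorem \ref{limit}, $E$, $y$ and $v$ tend to zero, so $c\to m_*$. By Lemma \ref{key}, the functions $I$, $c$, $c^{-1}$ are bounded, and $v,v'\in L^2(0,\infty)$.

\textbf{Change of variables.} We use the time $\tau=\int_0^t\sqrt c$, denote $d/d\tau$ by a dot, and introduce complex amplitudes, as is customary for the Kirchhoff equation (cf. \cite{BH}):
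\[z_k=c^{1/4}k\alpha_k+ic^{-1/4}\alpha_k',\qquad\rho_k=|z_k|^2,\qquad\beta=\frac{\dot c}{4c}.\]
A direct computation from \eqref{mode} and \eqref{3-1} gives
\begin{equation}\label{6-3}
\dot z_k=-ikz_k+\beta\bar z_k,\qquad v=\frac12\sum_kk\,\mathrm{Im}\,z_k^2,\qquad\dot v=-\sum_kk^2\,\mathrm{Re}\,z_k^2 .
\end{equation}
Moreover $\sum k^2\rho_k=I$ and, as $t\to\infty$,
\begin{equation}\label{6-4}
\tau=(\sqrt{m_*}+o(1))\,t,\qquad E=\big(\tfrac12\sqrt{m_*}+o(1)\big)\sum_k\rho_k .
\end{equation}

Let $\Delta_j=[j\pi,(j+1)\pi]$, and let an index $j$ denote the value at $\tau=j\pi$. Put
\[d_j^2=\int_{\Delta_j}(v^2+\dot v^2)\,d\tau,\qquad\text{so that}\qquad\sum_jd_j^2<\infty .\]
By \eqref{3-1}, $|\beta|\leq C(|v|+|\dot v|)$, hence $\int_{\Delta_j}|\beta|\leq Cd_j$. The first equation in \eqref{6-3} and Gronwall's lemma give, uniformly in $k$,
\begin{equation}\label{6-5}
|z_k(\tau)^2-e^{-2ik\tau}z_{k,j}^2|\leq Cd_j\,\rho_{k,j},\qquad\tau\in\Delta_j .
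\end{equation}

Insert \eqref{6-5} into the formula for $\dot v$. Since $I$ is bounded, the function $\sum_kk^2\,\mathrm{Re}(e^{-2ik\tau}z_{k,j}^2)$ has norm at most $Cd_j$ in $L^2(\Delta_j)$. By Parseval's identity, $\sum_kk^4\rho_{k,j}^2\leq Cd_j^2$. Two applications of the Cauchy--Schwarz inequality then show that $N_j:=\sum_kk\rho_{k,j}$ satisfies
\begin{equation}\label{6-6}
N_j\leq Cd_j,\qquad N_j^2\leq I_j\sum_k\rho_{k,j}\leq CE_j .
\end{equation}
Inserting \eqref{6-5} into the formula for $v$, we get on $\Delta_j$
\begin{equation}\label{6-7}
v=\frac12\sum_kk\,\mathrm{Im}\big(e^{-2ik\tau}z_{k,j}^2\big)+O(d_jN_j).
\end{equation}

\textbf{Upper bound for the energy.} Let $\varepsilon\in(0,\frac12)$. By \eqref{3-2}, \eqref{6-6}, \eqref{6-7} and Parseval's identity, for large $j$,
\[E_j-E_{j+1}=\sigma\int_{\Delta_j}\frac{v^2}{\sqrt c}\,d\tau\geq(1-\varepsilon)\frac{\pi\sigma}{8\sqrt{m_*}}\sum_kk^2\rho_{k,j}^2-C_\varepsilon d_j^2E_j .\]
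Since $\rho_k=0$ for $k\notin S$, we have $\sum k^2\rho_k^2\geq\Sigma^{-1}(\sum\rho_k)^2$. With \eqref{6-4} this yields, for large $j$,
\[0<E_{j+1}\leq E_j\big(1-\kappa E_j+C_\varepsilon d_j^2\big),\qquad\kappa=(1-2\varepsilon)\frac{\pi\sigma}{2m_*^{3/2}\Sigma}.\]
Using $(1-x)^{-1}\geq1+x$ for $x<1$, we obtain $E_{j+1}^{-1}\geq(1-C_\varepsilon d_j^2)E_j^{-1}+\kappa$. Iterating from a large index $j_0$,
\[E_j^{-1}\geq\kappa\,(j-j_0)\prod_{i\geq j_0}(1-C_\varepsilon d_i^2).\]
The product tends to $1$ as $j_0\to\infty$, so $\limsup_jjE_j\leq1/\kappa$. We let $\varepsilon\to0$ and use \eqref{6-4} and the monotonicity of $E$:
\begin{equation}\label{6-8}
\limsup_{t\to\infty}tE(t)\leq\frac{2m_*}{\sigma}\,\Sigma .
\end{equation}

\textbf{A single mode.} Fix $k\in S$; constants may now depend on $k$. Write $z_k^2=\rho\,e^{i\phi}$. By \eqref{6-3},
\[\frac{d}{d\tau}\log\rho=2\beta\cos\phi,\qquad\dot\phi=-2k-2\beta\sin\phi .\]
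Let $\ell=\log(c/m(y))$, so that $2\beta=\frac12\dot\ell+m'v/(m\sqrt c)$. Then $X=\log\rho-\frac12\ell\cos\phi$ satisfies
\begin{equation}\label{6-9}
\dot X=\frac{m'}{m\sqrt c}\,v\cos\phi-k\ell\sin\phi-\ell\beta\sin^2\phi .
\end{equation}
On $\Delta_j$ we have $|v|+y\leq CN_j\leq Cd_j$, by \eqref{6-5} and \eqref{6-6}. Hence
\[\frac{m'}{m\sqrt c}=\frac{m'(0)}{m_*^{3/2}}+O(d_j),\qquad\ell=\frac{\sigma v}{m_*}+O(d_j^2),\qquad\phi=\phi_j-2k(\tau-j\pi)+O(d_j).\]
The error in \eqref{6-7} is $O(d_j^2)$. By orthogonality on $\Delta_j$,
\[\int_{\Delta_j}v\cos\phi\,d\tau=O(d_j^2),\qquad\int_{\Delta_j}v\sin\phi\,d\tau=\frac{\pi k}{4}\rho_j+O(d_j^2).\]
Also $\int_{\Delta_j}|\ell\beta|=O(d_j^2)$. Integrating \eqref{6-9} over $\Delta_j$, we find
\[X_{j+1}-X_j=-\kappa_k\rho_j+r_j,\qquad\kappa_k=\frac{\pi\sigma k^2}{4m_*},\qquad\sum_j|r_j|<\infty .\]
Put $Z_j=\exp(-X_j-\sum_{i\geq j}r_i)$. Since $\ell\to0$, we have $Z_j\rho_j\to1$. Since $\rho_j\to0$,
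\[Z_{j+1}-Z_j=Z_j\big(e^{\kappa_k\rho_j}-1\big)\to\kappa_k .\]
Therefore $Z_j/j\to\kappa_k$, that is, $j\rho_j\to1/\kappa_k$. By \eqref{6-5}, $\rho=(1+o(1))\rho_j$ on $\Delta_j$. Finally, $\alpha_k'^2+m_*k^2\alpha_k^2=(\sqrt{m_*}+o(1))\rho$, and \eqref{6-4} gives \eqref{6-1}.

Summing \eqref{6-1} over finite subsets of $S$, we obtain $\liminf_{t\to\infty}tE(t)\geq2m_*\Sigma/\sigma$. Together with \eqref{6-8}, this proves \eqref{6-2}.
\end{proof}

\begin{remark}
Three questions are not settled here. For $q>3$ the solutions of Theorem \ref{wp} are global, but \eqref{3-5} allows their $\h_1$-norm to grow, and we do not know the limit of their energy. For $q<3$ we have not treated data with energy exactly $E_*$. We also do not discuss whether the motion can be continued in a generalized sense after the tension reaches zero.
\end{remark}

\end{document}
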